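\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar e}

\title{A hard chromatic threshold for regular clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among regular graphs, the chromatic threshold of $K_t$ is $\theta_t=\frac{3t-8}{3t-5}$. This is due to O'Rourke for triangles and to Bourneuf, Charbit and Thomass\'e in general. The known bounds on the chromatic number tend to infinity as the density decreases to $\theta_t$. Bourneuf, Charbit and Thomass\'e raised the question of whether the threshold is hard, that is, whether $n/4$-regular triangle-free graphs on $n$ vertices have bounded chromatic number.

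First, we answer this question affirmatively, for every clique: a regular $K_t$-free graph of degree at least $\theta_tn$ has chromatic number bounded in terms of $t$ alone.

Second, we determine how the chromatic number grows below the threshold. For small $\eps>0$, degree at least $(\theta_t-\eps)n$ forces chromatic number $O_t\big(1+\frac{\log n}{\log(1/\eps)}\big)$, and this order of magnitude is attained.

The proof refines a partition into classes of similar neighborhoods, and relates the last refinement to small vertex separators.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Erd\H{o}s and Simonovits~\cite{ES} asked how large the minimum degree of an $n$-vertex triangle-free graph must be for its chromatic number to be bounded. Their paper contains a construction of Hajnal with minimum degree $(\frac13-o(1))n$ and unbounded chromatic number. Thomassen~\cite{Th02} proved that minimum degree $(\frac13+\eps)n$ is enough, so the \emph{chromatic threshold} of the triangle is $\frac13$. Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Ni} found the value $\frac{2t-5}{2t-3}$ for $K_t$. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} then determined the threshold of every graph. See~\cite{HL} for a recent survey.

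The value of a threshold says nothing about what happens as the degree approaches it. For triangles the transition is abrupt. Brandt and Thomass\'e~\cite{BT} showed that minimum degree above $n/3$ forces $4$-colorability, and {\L}uczak and Thomass\'e~\cite{LT} obtained an absolute bound using VC-dimension. A threshold with such a uniform bound is called \emph{hard}. More recently, Bourneuf, Charbit and Thomass\'e~\cite{BCT} proved that the chromatic number stays bounded at minimum degree $n/3-n^{1-\alpha}$ for each fixed $\alpha>0$. Kim, Liu, Shangguan, Wang, Wu and Xue~\cite{KLS} showed that nearly extremal graphs of large chromatic number resemble the known constructions.

\subsection{Regular graphs at and below the threshold}
Hajnal's graphs are far from regular, as a third of their vertices have degree about $2n/3$. For regular graphs the threshold drops. O'Rourke~\cite{OR} proved that $(\frac14+\eps)n$-regular triangle-free graphs have chromatic number bounded by a tower-type function of $1/\eps$. Bourneuf, Charbit and Thomass\'e~\cite{BCT} improved the bound to $2^{\mathrm{poly}(1/\eps)}$, and showed that the threshold for regular $K_t$-free graphs is exactly
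\[
\theta_t:=\frac{3t-8}{3t-5}.
\]
In the introduction of~\cite{BCT} they left open whether the dependence on $\eps$ can be reduced, and whether $n/4$-regular triangle-free graphs have bounded chromatic number. To our knowledge, both questions have remained open. Our first result settles them for all cliques.

\begin{theorem}\label{thm:hard}
For every $t\ge3$ there is a constant $C$ such that every $n$-vertex regular $K_t$-free graph of degree at least $\theta_tn$ has chromatic number at most $C$.
\end{theorem}

This is the limiting case $\eps\to0$ of our second result, which describes the growth of the chromatic number below the threshold. Its upper bound only needs approximate regularity.

\begin{theorem}\label{thm:window}
For every $t\ge3$ there are $C,\eps_0>0$ such that the following hold for all $0<\eps\le\eps_0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G$ is an $n$-vertex $K_t$-free graph with $\delta(G)\ge(\theta_t-\eps)n$ and $\Delta(G)-\delta(G)\le\eps n$, then
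\[
\chi(G)\le C\Big(1+\frac{\log n}{\log(1/\eps)}\Big).
\]
\item For every integer $j\ge1$ there is a regular $K_t$-free graph on $n$ vertices, where $1/\eps\le n\le\eps^{-Cj}$, with degree at least $(\theta_t-\eps)n$ and chromatic number at least $j+2$.
\end{enumerate}
\end{theorem}

Taking $\eps=n^{-\alpha}$ in~(1) and $j=\lfloor1/(C\alpha)\rfloor$ in~(2) gives the following.

\begin{cor}
Let $t\ge3$ and $0<\alpha\le1$. Sufficiently large regular $K_t$-free graphs of degree at least $\theta_tn-n^{1-\alpha}$ have chromatic number $O_t(1/\alpha)$. Arbitrarily large such graphs have chromatic number $\Omega_t(1/\alpha)$.
\end{cor}

\subsection{Our approach}
Our argument resembles the scheme used by Huang, Liu, Rong and Xu~\cite{HLRX} for homomorphism and blowup thresholds. There one splits the vertices into boundedly many classes with almost equal neighborhoods, refines the classes by further neighborhood data, and shows that an obstruction surviving all refinements would create a forbidden clique or a short odd closed walk. In~\cite{HLRX} the first partition comes from Haussler's packing lemma~\cite{Ha}, and bounded VC-dimension is either assumed or deduced from edge-maximality. Here we cannot add edges without losing regularity, and we have no bound on the VC-dimension. We therefore compare neighborhoods only through their intersections with suitable test sets. The work lies in choosing the tests.

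Consider $t=3$ and degree $d=n/4$. After the first partition, a class $X$ that still spans an edge comes with an almost balanced cut $(U,W)$ that contains almost all edges. We have $X\subseteq W$, and adjacent vertices of $X$ have nearly complementary neighborhoods in $U$. Large chromatic number requires some room, namely a part of $U$ that two adjacent vertices both avoid.

This room has two possible sources. The first is that vertices of $X$ have neighbors in $W$. We deal with it by a refinement and by a packing of shortest paths, in the spirit of Thomassen~\cite{Th07}. The second is that $|U|>2d$. Regularity then forces at least $d(|U|-2d)$ edges inside $U$. These may be far too few to be seen by a regularity partition, but the following key ingredient shows that they are enough.

\begin{theorem}\label{thm:sep}
There is $\gamma_0>0$ with the following property. Let $M>0$, and let $H$ be an $N$-vertex graph with at least $MN/50$ edges and maximum degree at most $\gamma_0N$. Let $\Gamma$ be the graph on the independent sets of $H$ in which $A$ and $B$ are adjacent if $A\cap B=\varnothing$ and $|V(H)\setminus(A\cup B)|\le M$. Then $\chi(\Gamma)\le5^{1600}$.
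\end{theorem}

Some assumption on the edges of $H$ is needed. If $H$ is edgeless, then $\Gamma$ contains Kneser graphs of chromatic number of order $M$.

\medskip
\noindent{\bf Notations.} We write $N_S(v)=N(v)\cap S$. A vertex $v$ \emph{misses} the vertices outside $N(v)$, and in particular it misses itself. The relation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$ and $t$. Constants implicit in $O(\cdot)$ depend only on $t$ unless a subscript indicates otherwise. Throughout, $q:=t-3$, so that $\theta_t=\frac{3q+1}{3q+4}$.

\medskip
\noindent{\bf Structure of this paper.} Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:window}(2). In Section~\ref{sec:upper} we deduce Theorem~\ref{thm:window}(1) from a structure lemma and Theorem~\ref{thm:sep}, and then prove these two results. Section~\ref{sec:end} lists some open problems.

\section{Lower bound constructions for Theorem~\ref{thm:window}}\label{sec:lower}

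We use a regular version of Hajnal's construction. Regular examples near the threshold, and the use of Schrijver graphs to keep Hajnal's construction small, both appear in~\cite{BCT}. We give the details because we need exact regularity together with a bound on the order.

Let $L=\lceil1/\eps\rceil$ and $r=Lj$. The Schrijver graph $S$ has as vertices the $r$-subsets of $\mathbb Z_{2r+j}$ with no two consecutive elements, and two of them are adjacent if they are disjoint. Schrijver~\cite{Sch} proved that $\chi(S)=j+2$. As $r>j$, the graph $S$ is triangle-free. Its order is
\[
\sigma=\frac{2r+j}{r+j}\binom{r+j}{j}\le2\big(e(L+1)\big)^j.
\]

Set $p=2\sigma$ and $d'=rp$. Let $B$ be a disjoint union of sets $B_i$ of size $p$, for $i\in\mathbb Z_{2r+j}$, and let $S^*$ and $B^*$ be copies of $S$ and $B$. Join each $a\in V(S)$ to $d'-d_S(a)$ of the $d'$ vertices in $\bigcup_{i\in a}B_i^*$. Join $S^*$ to $B$ in the symmetric way. Each $b\in B$, and likewise its copy in $B^*$, now needs $x_b\in[d'/2,d']$ further edges to reach degree $d'$.

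By the Gale--Ryser theorem~\cite{Ga,Ry}, a bipartite graph between $B$ and $B^*$ with these degrees exists if, for every $k$, the $k$ largest values $x_b$ have sum at most $\sum_b\min\{x_b,k\}$. This is clear for $k\ge d'$. For $k<d'$ it holds because $\sum_b\min\{x_b,k\}\ge|B|k/2\ge d'k$. Adding such a bipartite graph gives a $d'$-regular graph $G'$ on $n'=(4r+2j+1)p$ vertices. Any triangle of $G'$ would use an edge of $S$ or $S^*$, and the ends of such an edge have no common neighbor. So $G'$ is triangle-free.

Let $G$ be the join of $G'$ and $q$ independent sets of size $n'-d'$. Then $G$ is $K_t$-free and $\chi(G)\ge j+2$. It has $n=n'+q(n'-d')$ vertices and is regular of degree $d=n-(n'-d')$. Finally,
\[
\theta_tn-d=\frac{n'-4d'}{3q+4}\le\frac{(2j+1)p}{4}\le\frac nL\le\eps n,
\]
and $L\le n\le28(q+1)Lj\,(e(L+1))^j\le\eps^{-Cj}$ for a suitable $C=C(t)$. This proves Theorem~\ref{thm:window}(2).

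\section{Upper bound of Theorem~\ref{thm:window}}\label{sec:upper}

Choose constants
\[
\eps_0\ll\beta\ll\eta\ll\rho\ll\gamma\ll\min\{\gamma_0,1/t\},
\]
where $\gamma_0$ comes from Theorem~\ref{thm:sep}. Let $G$ be as in Theorem~\ref{thm:window}(1), with vertex set $V$. By increasing $C$, we may assume that $n$ is large.

Set $\kappa=(n-\delta(G))/3$. For $S\subseteq V$, define the \emph{weight} $\mu(S)=|S|/\kappa$ and let $\be(S)=e(G[S])/\kappa^2$. Let $\partial(S)$ be the number of non-adjacent pairs between $S$ and $V\setminus S$, divided by $\kappa^2$. Define $\zeta$ by
\[
\mu(V)=3q+4+\zeta,\qquad\text{so that}\qquad\delta(G)/\kappa=3q+1+\zeta.
\]
A maximal clique has at most $q+2$ vertices, and every vertex is missed by one of them. Hence $\mu(V)\le3(q+2)$. We now replace $\eps$ by $(3q+4)(q+2)\eps$, which affects only the constants $C$ and $\eps_0$. The hypotheses then give
\begin{equation}\label{eq:hyp}
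-\eps\le\zeta\le2,\quad\text{and every vertex misses a set of weight between $3-\eps$ and $3$.}
\end{equation}
Summing over the vertices of a set $S$ of weight $a$, we obtain
\begin{equation}\label{eq:boundary}
a(3-a)+2\be(S)-\eps a\le\partial(S)\le a(3-a)+2\be(S).
\end{equation}
We also use repeatedly that $\partial(S)\le\sum_i\partial(S_i)$ whenever the sets $S_i$ partition $V\setminus S$.

The first partition is supplied by the following lemma, which is proved in Section~\ref{sec:structure}.

\begin{lemma}[Structure lemma]\label{lem:structure}
The set $V$ can be partitioned into $O(1)$ classes with the following property. If a class $X$ spans an edge, then $|\zeta|\le\eta$ and there is a partition $V=I_1\sqcup\dots\sqcup I_q\sqcup U\sqcup W$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item each $\mu(I_j)$ is within $\eta$ of $3$, both $\mu(U)$ and $\mu(W)$ are within $\eta$ of $2$, and $\be(U),\be(W),\partial(I_j)\le\eta$;
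\item each $I_j$ is independent, and $\mu(N_U(z))\le2\gamma$ for all $z\in U$;
\item every vertex of $W$ has neighborhood of weight at least $\gamma/2$ in each of $I_1,\dots,I_q,U$;
\item $X\subseteq W$, and $\mu(N_W(v))\le\eta$ for all $v\in X$.
\end{enumerate}
\end{lemma}

The next lemma resembles the partition lemma in~\cite{HLRX}. Statements of this type are known; see Lov\'asz and Szegedy~\cite{LS} and the clustering lemmas of~\cite{BCT}. We include the short proof.

\begin{lemma}[Partition lemma]\label{lem:partition}
Let $\alpha>0$, and let $(Y_z)_{z\in Z}$ be a non-empty finite family of subsets of a finite set $U$. The subsets of $U$ can be divided into $O_\alpha(1)$ classes so that any $A,B$ in the same class satisfy
\[
\sum_{z\in Z}\big(|A\cap Y_z|-|B\cap Y_z|\big)^2\le\alpha^2|Z||U|^2.
\]
\end{lemma}

\begin{proof}
Let $P$ be the $Z\times U$ incidence matrix. The squares of its singular values sum to at most $|Z||U|$. So the right singular vectors with singular value above $\frac\alpha2\sqrt{|Z||U|}$ span a space $E$ of dimension at most $4/\alpha^2$. Divide the ball of radius $\sqrt{|U|}$ in $E$ into $O_\alpha(1)$ cells of diameter at most $\frac\alpha2\sqrt{|U|}$. Classify $A$ by the cell containing the projection of $\mathbf1_A$. If $A$ and $B$ are in the same class, then the components of $\mathbf1_A-\mathbf1_B$ in $E$ and in $E^\perp$ each contribute at most $\frac\alpha2\sqrt{|Z|}\,|U|$ to $\|P(\mathbf1_A-\mathbf1_B)\|_2$.
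\end{proof}

\subsection{Refining a class}
Fix a class $X$ from Lemma~\ref{lem:structure} that spans an edge, together with its partition. It suffices to prove the desired bound for $\chi(G[X])$. Write $I=I_1\cup\dots\cup I_q$.

Choose vertices independently at random from subsets of weight at least $\rho$ of distinct parts among $I_1,\dots,I_q,U$. By~(S1), each pair is non-adjacent with probability at most $\eta/\rho^2$, so some choice is a clique. Since $G$ is $K_{q+3}$-free, we get two rules.
\begin{enumerate}[label=(E\arabic*)]
\item No triangle has common neighborhood of weight at least $\rho$ in each of $I_1,\dots,I_q$.
\item No edge has common neighborhood of weight at least $\rho$ in each of $I_1,\dots,I_q,U$.
\end{enumerate}

For $w,w'\in W$, define
\[
r(w)=\mu(N_W(w)),\qquad h(w)=\mu(I\setminus N(w)),\qquad R(w,w')=U\setminus\big(N(w)\cup N(w')\big).
\]
Let $Z=\{w\in W:r(w)>\gamma\}$ and $W_0=W\setminus Z$. By~(S4), $X\subseteq W_0$. The room available in $U$ is measured by
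\[
s:=2\mu(I)+\mu(U)-2\delta(G)/\kappa,
\]
and $|s|=O(\eta)$ by~(S1).

\begin{claim}\label{cl:edge}
If $ww'$ is an edge of $G[W_0]$, then $N_U(w)$ and $N_U(w')$ are disjoint independent sets, and
\begin{equation}\label{eq:room}
\mu(R(w,w'))+h(w)+h(w')\le s+r(w)+r(w').
\end{equation}
\end{claim}

\begin{poc}
Each of $w,w'$ misses weight at least $2-2\gamma$ of $W$, and hence at most $1+2\gamma$ of $I$. So their common neighborhood has weight at least $1/2$ in every $I_j$. By~(E2), $c:=\mu(N_U(w)\cap N_U(w'))<\rho$. Adding the degrees of $w$ and $w'$ gives
\[
2\delta(G)/\kappa\le2\mu(I)-h(w)-h(w')+\mu(U)-\mu(R(w,w'))+c+r(w)+r(w').
\]
This is~\eqref{eq:room} with an extra term $c$ on the right. In particular, $h(w),h(w')\le3\gamma$.

By~(S2), each vertex of $U$ misses weight at most $1+3\gamma$ of $I$. Consider a triangle inside $U\cup\{w,w'\}$ that contains $w$ or $w'$. Its common neighborhood has weight at least $3-\eta-3\gamma-2(1+3\gamma)\ge1/2$ in every $I_j$, contrary to~(E1). So there is no such triangle. Hence the two sets are independent and disjoint, and $c=0$.
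\end{poc}

The next claim shows that room has to be paid for by edges inside $U$. Its error term is $O(\eps)$ rather than $O(\eta)$, which is essential.

\begin{claim}\label{cl:count}
For some $\lambda\in[\frac12,2]$ we have $\be(U)\ge\be(W)+\lambda s-4\eps$.
\end{claim}

\begin{poc}
Let $a=\mu(U)$, $b=\mu(W)$ and $y=3q-\mu(I)$. Each $I_j$ is independent, so $\mu(I_j)\le3$. Thus $0\le y=O(\eta)$, and~\eqref{eq:boundary} gives $\sum_j\partial(I_j)\le3y$. The definitions of $\zeta$ and $s$ give
\[
a+b=4+\zeta+y\qquad\text{and}\qquad a-b=2s+3y+3\zeta.
\]
Put $\lambda=a+b-3=1+\zeta+y$. Applying~\eqref{eq:boundary} to $\partial(W)\le\partial(U)+\sum_j\partial(I_j)$, we obtain
\begin{align*}
2\be(U)-2\be(W)&\ge b(3-b)-a(3-a)-3y-3\eps=\lambda(a-b)-3y-3\eps\\
&=2\lambda s+3y^2+3\zeta(1+\zeta+2y)-3\eps\ge2\lambda s-7\eps.
\end{align*}
The last step uses $\zeta\ge-\eps$ and $0\le1+\zeta+2y\le4/3$.
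\end{poc}

We now fix the scale at which $X$ is refined. Let
\[
m=\max\{\be(U),\be(W),20\eps\},
\]
so that $0<m\le\eta$. By Claim~\ref{cl:count} and the definition of $Z$,
\begin{equation}\label{eq:scale}
s\le3m\qquad\text{and}\qquad\mu(Z)\le2m/\gamma.
\end{equation}
Cover $X$ by the three sets
\begin{gather*}
X_1=\{v\in X:\mu(N_Z(v))>m/40\},\qquad X_2=\{v\in X:\mu(N_{W_0}(v))>m/40\},\\
X_3=X\setminus(X_1\cup X_2).
\end{gather*}
We color them separately.

\begin{claim}\label{cl:X1}
$\chi(G[X_1])=O(1)$.
\end{claim}

\begin{poc}
We may assume that $Z\ne\varnothing$. Apply Lemma~\ref{lem:partition} with $\alpha=\gamma^2$ and $Y_z=N_U(z)$ for $z\in Z$. Color $v\in X_1$ by the class of $N_U(v)$.

Let $vv'$ be an edge of $G[X_1]$. By~\eqref{eq:room} and~(S4), both $h(v)$ and $\mu(R(v,v'))$ are $O(\eta)$. Take any $z\in N_Z(v)$. By~(S3), the edge $vz$ has common neighborhood of weight at least $\gamma/2-O(\eta)\ge\rho$ in every $I_j$. So~(E2) gives $\mu(N(v)\cap Y_z)<\rho$. As $\mu(Y_z)\ge\gamma/2$, it follows that $\mu(N(v')\cap Y_z)\ge\gamma/2-\rho-O(\eta)$. Therefore
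\[
|N(v')\cap Y_z|-|N(v)\cap Y_z|\ge\gamma\kappa/4.
\]
By~\eqref{eq:scale}, there are at least $\gamma|Z|/80$ such vertices $z$. The sum in Lemma~\ref{lem:partition} is thus at least $\gamma^3|Z|\kappa^2/1280$. This exceeds $\alpha^2|Z||U|^2$, as $|U|\le3\kappa$ and $\gamma$ is small. So $v$ and $v'$ have different colors.
\end{poc}

\begin{claim}\label{cl:X2}
$\chi(G[X_2])=O(1)$.
\end{claim}

\begin{poc}
Let $W^+=\{w\in W_0:\mu(N_{W_0}(w))>m/40\}$. Let $F$ be the graph on $W_0$ formed by the edges of $G[W_0]$ with at least one end in $W^+$. Since $G[X_2]\subseteq F$, it suffices to color $F$.

Give each $w\in W_0$ the \emph{cost} $\ell(w)=r(w)+2m\le2\gamma$. The cost of a walk is the sum of the costs of its vertices, with multiplicity. By~\eqref{eq:room} and~\eqref{eq:scale}, every edge $ww'$ of $F$ has $\mu(R(w,w'))\le\ell(w)+\ell(w')$. On an odd closed walk in $F$, no vertex $z\in U$ is adjacent to two consecutive vertices, by Claim~\ref{cl:edge}. By parity, $z$ then lies in $R(w,w')$ for some edge $ww'$ of the walk. Summing over the edges shows that
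\begin{equation}\label{eq:odd}
\text{every odd closed walk in $F$ has cost at least }\mu(U)/2>0.9.
\end{equation}

Next we compare costs with degrees. Write $f(w)=\mu(N_F(w))$. For every $w\in W_0$,
\[
\ell(w)\le f(w)+m/40+\mu(Z)+2m\le f(w)+3m/\gamma.
\]
Every edge $ww'$ of $F$ has $f(w)+f(w')>m/40$, and so
\[
\ell(w)+\ell(w')\le\frac{250}{\gamma}\big(f(w)+f(w')\big).
\]
Let $P$ be a path in $F$ with at least one edge that is a \emph{geodesic}, meaning that it has the fewest edges among all paths between its ends. Let $N_F(P)$ be the union of the $F$-neighborhoods of its vertices. Every vertex has at most three $F$-neighbors on $P$, so
\begin{equation}\label{eq:path}
\ell(P)\le\frac{500}{\gamma}\sum_{w\in P}f(w)\le\frac{1500}{\gamma}\mu(N_F(P)).
\end{equation}

Bipartite components of $F$ need only two colors. Let $v$ lie in a non-bipartite component. Some edge of this component joins two vertices at equal distance from $v$. By~\eqref{eq:odd}, a geodesic from $v$ to one of these two vertices has cost at least $0.1$. Take an initial segment $P_v$ of it with cost between $0.1$ and $0.1+2\gamma$. This segment has an edge, as $2\gamma<0.1$. By~\eqref{eq:path}, $\mu(N_F(P_v))\ge\gamma/15000$.

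Choose a maximal set $Q$ of such vertices $v$ for which the sets $N_F(P_v)$ are pairwise disjoint. Then $|Q|\le45000/\gamma$. By maximality, every vertex in a non-bipartite component is joined to some vertex of $Q$ by a walk of cost at most $0.2+6\gamma$. Fix one such walk for each vertex. Color the vertex by the end of this walk in $Q$ and by the parity of its number of edges. A monochromatic edge would give an odd closed walk of cost at most $0.4+12\gamma$, contrary to~\eqref{eq:odd}.
\end{poc}

\begin{claim}\label{cl:X3}
$\chi(G[X_3])=O\big(1+\frac{\log n}{\log(1/\eps)}\big)$.
\end{claim}

\begin{poc}
We may assume that $G[X_3]$ has an edge, and we ignore its isolated vertices. Every $v\in X_3$ has $r(v)\le m/20$. So every edge $vv'$ of $G[X_3]$ satisfies
\begin{equation}\label{eq:small}
0\le\mu(R(v,v'))\le s+m/10\le4m.
\end{equation}

Suppose first that $m=20\eps$. Pick $z_1,\dots,z_k\in U$ uniformly and independently, where $k=\lceil2\log n/\log(1/(80\eps))\rceil$. For a fixed edge $vv'$, all of them lie in $R(v,v')$ with probability at most $(80\eps)^k\le n^{-2}$. Hence there is a choice for which this happens for no edge. Color $v$ by the least $i$ with $z_i\in N(v)$, using an extra color if there is none. By Claim~\ref{cl:edge}, this is a proper $(k+1)$-coloring.

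Otherwise $m=\max\{\be(U),\be(W)\}$. From~\eqref{eq:small} we have $s\ge-m/10$, so Claim~\ref{cl:count} gives $\be(U)\ge\be(W)-2m/5$. It follows that $\be(U)\ge m/2$. Let $H=G[U]$, $N=|U|$ and $M=4m\kappa$. Since $\kappa\le N\le3\kappa$, we have
\[
e(H)\ge m\kappa^2/2\ge MN/24\qquad\text{and}\qquad\Delta(H)\le2\gamma\kappa\le\gamma_0N.
\]
By Claim~\ref{cl:edge} and~\eqref{eq:small}, the map $v\mapsto N_U(v)$ is a homomorphism from $G[X_3]$ to the graph $\Gamma$ of Theorem~\ref{thm:sep}. Thus $\chi(G[X_3])\le5^{1600}$.
\end{poc}

Claims~\ref{cl:X1}, \ref{cl:X2} and~\ref{cl:X3}, applied to each of the $O(1)$ classes, prove Theorem~\ref{thm:window}(1). Theorem~\ref{thm:hard} follows by letting $\eps\to0$ for a fixed graph.

\subsection{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

The classes are defined as in~\cite{Lu,ABGKM}. Apply the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{KS} with $\eps'\ll\beta$. It gives an exceptional set of size at most $\eps'n$, boundedly many clusters of equal size, and a spanning subgraph $G'$ with the following properties:
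\begin{itemize}
\item every vertex loses at most $2\beta n$ of its edges in passing from $G$ to $G'$;
\item every cluster is independent in $G'$;
\item every pair of clusters is $\eps'$-regular in $G'$, with density $0$ or more than $\beta$.
\end{itemize}
For $v\in V$, let $T(v)$ be the union of the clusters in which $v$ is adjacent, in $G$, to at least a $\beta$-fraction of the vertices. Put two vertices in the same class if they have the same set $T(v)$.

Let $X$ be a class containing an edge $vv'$. Write $T=T(v)$ and $W=V\setminus T$. Every vertex of $X$ has neighborhood of weight $O(\beta)$ in $W$. Moreover, $G'[T]$ is $K_{q+2}$-free, since otherwise the counting lemma would give a copy of $K_{q+2}$ in $N(v)$.

Write $a\lesssim b$ for $a\le b+O(\beta)$. In $G'$ every vertex misses weight $\lesssim3$. Considering a maximal clique shows that
\begin{equation}\label{eq:greedy}
\mu(S)\lesssim3p\quad\text{whenever $G'[S]$ is $K_{p+1}$-free and $p\le q+1$.}
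\end{equation}
The set $N_T(v)\cap N_T(v')$ is $K_{q+1}$-free. Extend it to a maximal set $A\subseteq T$ such that $G'[A]$ is $K_{q+1}$-free, and put $U=T\setminus A$. If $q=0$, then $A=\varnothing$. Define $x$ and $\xi$ by
\[
\mu(T)=3q+2+x\qquad\text{and}\qquad\mu(A)=3q-\xi.
\]
We have $\mu(A)+\mu(T)\ge\mu(N_T(v))+\mu(N_T(v'))\gtrsim2(3q+1+\zeta)$. Together with~\eqref{eq:hyp} and~\eqref{eq:greedy}, this gives
\begin{equation}\label{eq:signs}
\xi\gtrsim0\qquad\text{and}\qquad x-\xi\gtrsim2\zeta\gtrsim0.
\end{equation}

\begin{claim}\label{cl:Uind}
The set $U$ is independent in $G'$.
\end{claim}

\begin{poc}
All adjacencies here refer to $G'$. The case $q=0$ is immediate, so let $q\ge1$ and $z\in U$. By the maximality of $A$, the vertex $z$ is adjacent to every vertex of some $q$-clique in $A$. The common neighborhood of this clique in $T$ has weight $\gtrsim2+x$. It is disjoint from $A$, as $A$ is $K_{q+1}$-free. It contains no neighbor of $z$, as $T$ is $K_{q+2}$-free. Hence $z$ misses weight $\lesssim1-x$ of $A$.

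Any two vertices of $U$ therefore have common neighborhood of weight $\gtrsim3q-\xi-2(1-x)\gtrsim3q-2$ in $A$. By~\eqref{eq:greedy}, this set contains a $K_q$. So the two vertices are not adjacent.
\end{poc}

\begin{claim}\label{cl:params}
The numbers $|x|$, $|\xi|$ and $|\zeta|$ are all $O(\sqrt\beta)$.
\end{claim}

\begin{poc}
If $q\ge1$, Tur\'an's theorem gives $2\be(A)\lesssim(1-1/q)\mu(A)^2$. Then~\eqref{eq:boundary} yields $\partial(A)\lesssim\mu(A)\xi/q\le3\xi$. For $q=0$ we have $\partial(A)=\xi=0$. Next, $\be(U)\lesssim0$ by Claim~\ref{cl:Uind}, while $\mu(U)=2+x+\xi$ and $\mu(W)=2+\zeta-x$. So $\partial(W)\le\partial(A)+\partial(U)$ and~\eqref{eq:boundary} give
\[
(2+\zeta-x)(1-\zeta+x)\lesssim3\xi+(2+x+\xi)(1-x-\xi).
\]
This rearranges to
\[
2(x-\xi)-\zeta+\xi(2x+\xi)+\zeta(2x-\zeta)\lesssim0.
\]
All three parameters are bounded. By~\eqref{eq:signs}, the left side is therefore $\gtrsim\frac32(x-\xi)+\xi^2$. The claim follows from this and~\eqref{eq:signs}.
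\end{poc}

The Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES} states that, for $q\ge2$, a $K_{q+1}$-free graph on $N$ vertices with minimum degree above $\frac{3q-4}{3q-1}N$ is $q$-partite. It applies to $G'[A]$, because $\frac{3q-3}{3q}>\frac{3q-4}{3q-1}$. For $q\le1$ the same conclusion is trivial. So $A$ splits into sets $I_1,\dots,I_q$ that are independent in $G'$. Each has weight $\lesssim3$, and hence weight $3+O(\sqrt\beta)$. By~\eqref{eq:boundary}, $\partial(I_j)=O(\sqrt\beta)$. Applying~\eqref{eq:boundary} to $\partial(W)\le\partial(A)+\partial(U)$ once more gives $\be(W)=O(\sqrt\beta)$.

We now return to $G$ and reassign all vertices simultaneously. A vertex whose neighborhood in some $I_j$ has weight at most $\gamma$ goes to the new $I_j$; by~\eqref{eq:hyp} there is at most one such $j$. Any other vertex whose neighborhood in $U$ has weight at most $\gamma$ goes to the new $U$. All remaining vertices form the new $W$. A vertex that changes its part is of one of three kinds.
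\begin{itemize}
\item It lay in $T$, and had neighborhood of weight more than $\gamma$ in its own part.
\item It lay outside some $I_j$, and missed weight at least $2$ of $I_j$.
\item It lay in $W$ and missed weight at least $2-2\gamma$ of $U$. By~\eqref{eq:hyp}, it then had neighborhood of weight at least $1/2$ in $W$.
\end{itemize}
By the estimates above, these vertices have total weight $O(\sqrt\beta/\gamma)$. So the new partition satisfies (S1), (S3) and the second half of~(S2). A vertex of $X$ misses weight at most $1+O(\sqrt\beta)$ of $T$, so it goes to the new $W$, and~(S4) holds too.

It remains to show that the new sets $I_j$ are independent. Each vertex of $I_j$ has neighborhood of weight at most $2\gamma$ in $I_j$, so it misses weight at most $3\gamma$ outside $I_j$. Suppose that $I_j$ contains an edge. Choose one random vertex from each of the other $q+1$ parts. By~(S1) and~\eqref{eq:boundary}, $\partial(W)\le2+O(\eta)$. So the vertices chosen from $U$ and $W$ are adjacent with probability at least $1/2-O(\eta)$. Every other pair among our $q+3$ vertices is non-adjacent with probability $O(\gamma)$. Some choice therefore gives a $K_{q+3}$, a contradiction. This completes the proof of Lemma~\ref{lem:structure}.

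\subsection{Proof of Theorem~\ref{thm:sep}}

Fix an integer $k$ with $(4/3)^k\ge1600^2$, and let $\gamma_0=2^{-k}/100$. Counting edges shows that $M\le25\gamma_0N<N$. If $M<400$, fix $\lfloor M\rfloor+1$ vertices of $H$ and color each independent set by its intersection with them. This coloring is proper. So we may assume that $M\ge400$, and also that $\Gamma$ has an edge $A_0B_0$.

Say that a non-empty set $Y\subseteq A_0\cup B_0$ \emph{survives} a set $R$ if $H[Y\setminus R]$ has a component with at least $\frac34|Y|$ vertices.

\begin{claim}\label{cl:survive}
There is a family $\mathcal Y$ of at most $1600$ non-empty subsets of $A_0\cup B_0$ such that every set $R$ with $|R|\le M$ is survived by some member of $\mathcal Y$.
\end{claim}

\begin{poc}
Mader's theorem~\cite{Ma} (see also~\cite[Theorem~1.4.3]{Di}) states that, for an integer $p\ge1$, every graph of average degree at least $4p$ has a $(p+1)$-connected subgraph. Taking $p=\lfloor x/4\rfloor$ gives the following.
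\begin{itemize}
\item[$(*)$] A subgraph of $H[A_0\cup B_0]$ with average degree at least $x\ge4$ contains a vertex set $Y$ that survives every $R$ with $|R\cap Y|\le x/16$.
\end{itemize}

We may assume that no single set survives all $R$ with $|R|\le M$. Then from any non-empty $Y\subseteq A_0\cup B_0$ we can delete at most $M$ vertices so that every remaining component has fewer than $\frac34|Y|$ vertices. These components can be grouped into two sets of size at most $\frac34|Y|$ each. Indeed, if some component has at least $|Y|/4$ vertices, take it as one group. Otherwise add components to the first group until it has at least $|Y|/4$ vertices or none are left.

Start with $A_0\cup B_0$ and apply this splitting to all current sets, for $k$ rounds. We obtain disjoint \emph{cells} of size at most $(3/4)^kN$, with no edges between different cells. At most $2^kM$ vertices of $H$ lie outside the cells, and they meet at most $2^kM\gamma_0N=MN/100$ edges. So the cells contain at least $MN/100$ edges.

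Call a cell \emph{dense} if its average degree is at least $M/100$. The cells that are not dense contain at most $MN/200$ edges, so the dense cells contain at least $MN/200$. By $(*)$ and our assumption, every cell has average degree below $16M$. It therefore has at most $8M(3/4)^kN$ edges. Hence there are at least $(4/3)^k/1600\ge1600$ dense cells.

Apply $(*)$ with $x=M/100$ in $1600$ dense cells, and let $\mathcal Y$ consist of the resulting disjoint sets. If $|R|\le M$, then some $Y\in\mathcal Y$ has $|R\cap Y|\le M/1600$, and this $Y$ survives $R$.
\end{poc}

Let $\tau=\mathbf1_{A_0}-\mathbf1_{B_0}$. For an independent set $A$ and $Y\in\mathcal Y$, put
\[
g_Y(A)=\frac{2}{|Y|}\sum_{z\in A\cap Y}\tau(z)\in[-2,2].
\]
Color $A$ by the vector $(\lfloor g_Y(A)\rfloor)_{Y\in\mathcal Y}$. This uses at most $5^{1600}$ colors.

Let $AB$ be an edge of $\Gamma$, and choose $Y\in\mathcal Y$ that survives $R=V(H)\setminus(A\cup B)$. Both $(A,B)$ and $(A_0,B_0)$ induce proper $2$-colorings of the large component of $H[Y\setminus R]$. So the function $\tau\cdot(\mathbf1_A-\mathbf1_B)$ is constantly $1$ or constantly $-1$ on that component. It has absolute value at most $1$ on the rest of $Y$. Consequently,
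\[
|g_Y(A)-g_Y(B)|\ge2\Big(\frac34-\frac14\Big)=1,
\]
and $A$ and $B$ receive different colors. This proves Theorem~\ref{thm:sep}.

\section{Concluding remarks}\label{sec:end}
We have shown that the chromatic threshold for regular $K_t$-free graphs is hard, and we have found the order of growth of the chromatic number just below it. Two questions remain.

\subsection{The optimal constant}
Our constant in Theorem~\ref{thm:hard} comes from the regularity lemma and is enormous, even for triangles. Above degree $n/3$, four colors suffice by~\cite{BT}. It would be interesting to have a similarly precise result down to degree $n/4$.

\begin{problem}
Determine the largest chromatic number of an $n$-vertex regular triangle-free graph of degree at least $n/4$, taken over all $n$.
\end{problem}

\subsection{Other forbidden graphs}
Claim~\ref{cl:edge} uses that a single triangle in the wrong place already creates a copy of $K_t$. For other forbidden graphs a few such triangles may be harmless, and our argument does not apply as it stands.

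\begin{problem}
For which graphs $H$ is the chromatic threshold of regular $H$-free graphs hard?
\end{problem}

\end{document}
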